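# INTEGRAL ELLIPTIC LOOP COHOMOLOGY FOR REDUCTIVE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functions on the elliptic loop space of a $G$-variety form a complex on the stack of $G$-bundles over an elliptic curve. We study this complex over the integers, for every split reductive group $G$. For smooth projective varieties we prove that it is pulled back from a smooth proper stack $\mathfrak X_G$ with finite stabilizers, and is computed from the maximal torus by finite flat descent. For $G$ simple and simply connected, $\mathfrak X_G$ is Looijenga's weighted projective stack. In particular, the structure sheaf of the stack of semistable $G$-bundles then has no higher cohomology in any characteristic.

We then compare loop cohomology with the equivariant elliptic cohomology of Lurie and Gepner–Meier. For simply connected simple groups and varieties with isolated torus fixed points, the two sheaves are canonically isomorphic, with no primes inverted. Over the moduli stack of elliptic curves, coherent cohomology of the loop space is the $E_2$-page of a spectral sequence for equivariant $\mathrm{TMF}$.

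## 1. Introduction

Bouaziz and Khan [BK] build equivariant elliptic cohomology from loop spaces in algebraic geometry. Lurie [Lu] and Gepner–Meier [GM] build it in homotopy theory, by Kan extension from abelian groups. We describe the first theory integrally for reductive groups and show that it computes the second.

### 1.1. Overview

Fix a noetherian ring $k$, an elliptic curve $E$ over $k$ with dual $\check E$, and a split connected reductive group $G$. Let $T\subset B$ be a maximal torus and a Borel subgroup, and $W$ the Weyl group. Write $\mathcal B_G$ for the stack of semistable $G$-bundles on $\check E$ of trivial topological type, and put $\mathfrak X_T=\operatorname{Hom}(X^*(T),E)$.

A $G$-variety $X$ has a derived loop space $p:\mathrm L^G(X)\to\mathcal B_G$ and a *loop cohomology* $\mathrm{HH}^G(X)=p_*\mathcal O$. We consider smooth varieties that are projective, or more generally *semiprojective* for a central cocharacter $z$ (Definition 2.2.1). The latter class includes $T^*(G/B)$ and the Hilbert schemes of the plane, with their scaling actions. Let $\mathrm{HH}^G(X)_0$ be the summand of $z$-weight zero. For projective $X$ it is the whole complex.

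**Theorem 1.1.1 (Descent).** *There is a smooth proper Artin stack $\mathfrak X_G$ over $k$ with finite diagonal, together with morphisms*
$$\mathcal B_G\xrightarrow{\ \chi\ }\mathfrak X_G\xleftarrow{\ \pi\ }\mathfrak X_T,$$
*all compatible with base change in $k$. The map $\pi$ is finite locally free of degree $|W|$, and the following hold.*

(i) *We have $\chi_*\mathcal O\simeq\mathcal O$, and $\chi^*$ is fully faithful on perfect complexes. Its image consists of the complexes on whose fibres at $T$-bundles the torus $T$ acts trivially.*

(ii) *For $X$ smooth and semiprojective, $\mathrm{Ell}^G(X):=\chi_*\mathrm{HH}^G(X)_0$ is perfect, and*
$$\chi^*\mathrm{Ell}^G(X)\simeq\mathrm{HH}^G(X)_0,\qquad \pi^*\mathrm{Ell}^G(X)\simeq\mathrm{Ell}^T(X).$$

(iii) *For $X,X'$ as in* (ii), *$\mathrm{Ell}^G(X\times X')\simeq\mathrm{Ell}^G(X)\otimes\mathrm{Ell}^G(X')$.*

(iv) *A homomorphism $H\to G$ of split reductive groups induces $f:\mathfrak X_H\to\mathfrak X_G$. If it respects $z$, then $f^*\mathrm{Ell}^G(X)\simeq\mathrm{Ell}^H(X)$.*

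The descent in (ii) respects loop rotation, so it applies to the periodic theory $\mathrm H^G_E$ of [BK] as well (Subsect. 4.4). Here are some values of $\mathfrak X_G$, locally on $k$, with $\mathcal P$ denoting a weighted projective stack.

| $G$ | $\mathrm{GL}_n$ | $\mathrm{SL}_n$ | $G_2$ | $E_8$ |
|---|---|---|---|---|
| $\mathfrak X_G$ | $\operatorname{Sym}^nE$ | $\mathbf P^{n-1}$ | $\mathcal P(1,1,2)$ | $\mathcal P(1,2,2,3,3,4,4,5,6)$ |

**Theorem 1.1.2 (Vanishing).** *Let $G$ be simple and simply connected of rank $r$. Put $g_0=1$, and let $g_1,\dots,g_r$ be the coefficients of the coroot of the highest root in the simple coroots. Zariski-locally on $k$,*
$$\mathfrak X_G\simeq\mathcal P(g_0,\dots,g_r).$$
*Consequently $H^i(\mathcal B_G,\chi^*\mathcal O(n))=0$ for $i>0$ and $n\ge0$. Moreover, $R\Gamma(\mathrm L^G(X),\mathcal O)$ is perfect over $k$ for every smooth semiprojective $X$.*

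This includes $E_8$ over a supersingular curve in characteristic $2$. The additive analogue is false: the structure sheaf of $\mathfrak g/G$ has higher cohomology at torsion primes [To].

For the comparison, let $X$ be smooth and semiprojective over $\mathbf Z[1/N]$, where $N\ge1$. Assume that $X^T$ is a finite disjoint union of copies of the base. Let $\operatorname{Spec}k\to\mathcal M_{\rm ell}[1/N]$ be étale, and put $R=\mathcal O^{\rm top}(k)$ and $\omega=\pi_2R$.

Write $\mathsf T\subset\mathsf G$ for the compact forms, $R_{\mathsf G}(-)$ for the spectrum-valued theory of [GM], and $\mathcal K^{\mathsf T}$, $\mathcal K^{\mathsf G}$ for its sheaf versions on $\mathfrak X_T$ and $\mathfrak M_G=\mathfrak X_T/W$ (Subsects. 6.1 and 7.2).

**Theorem 1.1.3 (Comparison).**

(i) *The sheaf $\mathcal K^{\mathsf T}(X(\mathbf C))$ is even. There is a unique isomorphism $\mathrm{Ell}^T(X)\simeq\pi_0\mathcal K^{\mathsf T}(X(\mathbf C))$ compatible with restriction to $X^T$.*

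(ii) *If $\pi_1(G)$ is torsion-free, there is a conditionally convergent spectral sequence*
$$E_2^{s,2t}=H^s(\mathrm L^G(X),\omega^t)\ \Longrightarrow\ \pi_{2t-s}R_{\mathsf G}(X(\mathbf C)).$$
*The same holds for the universal elliptic curve, with $\mathrm{TMF}[1/N]$ in place of $R$.*

(iii) *If $G$ is simple and simply connected, or $G=\mathrm{GL}_n$, then $\mathcal K^{\mathsf G}(X(\mathbf C))$ is even. Its $\pi_0$ is canonically isomorphic, as a sheaf of algebras, to the derived pushforward of $\mathcal O_{\mathrm L^G(X)}$ to $\mathfrak M_G$.*

We do not treat singular varieties, or the further components of the loop space that appear when $\pi_1(G)$ has torsion.

### 1.2. Descent along the flag variety

At a $T$-bundle, the fibre of loop cohomology is filtered by the Hodge cohomology of a fixed locus. For $G/B$ this fibre lies in degree zero. Semicontinuity then shows that $\mathrm{HH}^G(G/B)$ is a vector bundle on all of $\mathcal B_G$.

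Its tensor powers define a finite flat groupoid on $\mathfrak X_T$, whose quotient is $\mathfrak X_G$. This groupoid replaces the Weyl group, whose invariants behave badly at primes dividing $|W|$.

Over $\mathcal M_{\rm ell}$, the objects we compare are vector bundles on the regular scheme $\mathfrak X_T$. They are therefore determined in codimension one, and the only divisors that matter have generic points of characteristic zero. Thus no computation at a supersingular curve is required.

### 1.3. Related work

Sheaf-valued equivariant elliptic cohomology originates with Grojnowski [Gr] and Ginzburg–Kapranov–Vasserot [GKV]. Sibilla–Tomasini [ST] treat tori in characteristic zero by mapping stacks, including localization to fixed loci; see [TH] for singular cubics and families. They conjecture an abelianization theorem for reductive groups [ST, Conj. 7.8] and suggest approaching it through the Grothendieck–Springer map, as we do.

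In [BK], the Künneth and change-of-groups theorems assume characteristic zero. The link with Lurie's theory is made there for diagonalizable groups, through the value at a point. For the topological theory of unitary and symplectic groups, see [LY] and the sequel announced in [GM].

The Grothendieck–Springer map is studied in [BN, Fr, Da]. For simple simply connected $G$, Davis [Da] proves Looijenga's theorem [Lo] over a regular base, which we use in §5. He also constructs a map from $\mathcal B_G$ to the weighted projective stack and computes $H^0$ of line bundles on $\mathrm{Bun}_G$. The new points here are higher cohomology and the descent of loop cohomology. In characteristic zero, vanishing for line bundles is known in every genus [Te].

Descent along $G/B$ is modelled on equivariant K-theory [Me, HLS, MNN]; see also [AK]. Lemma 2.4.1 is a version of the classical rigidity of the $\chi_y$-genus, proved by a local cohomology argument as in [Te]. Reduction to codimension one is the method of Chang–Skjelbred [CS]; Ganter [Ga] uses moment graphs in this way for complex elliptic cohomology. Lemma 7.1.1 is an induction argument in the style of [MNN].

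### 1.4. Contents

Part I treats loop spaces and their fibres (§2) and the Grothendieck–Springer map (§3). Part II constructs $\mathfrak X_G$ (§4) and computes it for simply connected groups (§5). Part III proves the comparison, for tori in §6 and for nonabelian groups in §7.

### 1.5. Conventions and notation

Mapping stacks are formed in derived algebraic geometry, based on animated rings. This is the variant proposed in [BK, §2.1.4]. It agrees with the spectral version in characteristic zero, and we make no claim about the spectral version otherwise.

Pullbacks, pushforwards and tensor products are derived. Representations are finite projective, and $\mathbf P(V)$ parametrizes lines. For a bundle $P$, we write $V_P$ and $X_P$ for the associated bundles.

# Part I: Loop spaces

## 2. Equivariant loop spaces

### 2.1. Bundles

The stack $\mathcal B_G$ is open in the smooth stack $\mathrm{Bun}_G(\check E)$. Its geometric fibres over $k$ are irreducible, since topological types index the connected components [Ho].

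Over an algebraically closed field, a $G$-bundle $P$ is semistable of torsion topological type if and only if every $V_P$ is semistable of degree zero [BK, §11.5]. In particular, $\mathcal B_G$ contains the bundles induced from $T$-bundles of degree zero.

Rigidifying at the origin gives $\mathcal B_T\simeq\mathfrak X_T\times BT$. A point $y\in\mathfrak X_T$ is a homomorphism $X^*(T)\to E(\kappa(y))$. Let $P_y$ be the corresponding bundle, and let $T_y\subset T$ be the diagonalizable subgroup with character group $X^*(T)/\ker y$. The bundle $P_y$ reduces to $T_y$, because its induced $T/T_y$-bundle is trivial.

### 2.2. The definition

Fix a central cocharacter $z$ of $G$, possibly trivial.

**Definition 2.2.1.** A $G$-scheme $X$ is *semiprojective* if it has an equivariant closed embedding $X\subset\mathbf P(V)\times V'$, where $V,V'$ are representations and $z$ has strictly positive weights on $V'$. Its *loop space* $\mathrm L^G(X)$ is the derived stack of pairs $(P,s)$, where $P\in\mathcal B_G$ and $s$ is a section of $X_P$ with $\deg s^*\mathcal O(1)=0$.

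In characteristic zero, this is the part of the loop space of [BK] lying over $\mathcal B_G$, by the description through tensor generators in [BK, §11.1].

**2.2.2.** Work over a geometric point. A globally generated equivariant line bundle on $X$ is a quotient of a finite-dimensional representation. By semistability it has nonnegative degree along every section of $X_P$.

Apply this to $L^{\pm1}(n)$ for $n\gg0$. We find that every equivariant line bundle $L$ has degree zero along a loop. Hence $\mathrm L^G(X)$ is independent of the embedding and functorial in $X$. It also takes products to fibre products over $\mathcal B_G$, and its base change to $\mathcal B_T$ is $\mathrm L^T(X)$.

Since $z$ is central, complexes on $\mathcal B_G$ decompose by $z$-weight.

**Proposition 2.2.3.** *Let $X$ be smooth and semiprojective. Then $p:\mathrm L^G(X)\to\mathcal B_G$ is schematic, separated, quasi-compact and quasi-smooth. It is proper if $X$ is projective. Each $z$-weight summand of $\mathrm{HH}^G(X)$ is perfect.*

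*Proof.* The relative tangent complex is $R\Gamma(\check E,s^*T_X)$, which has cohomological amplitude $[0,1]$. This gives quasi-smoothness. The other properties of $p$ can be checked on classical truncations.

A line subsheaf of degree zero in $V_P$ is saturated, by semistability. So the loop space of $\mathbf P(V)$ is a relative Quot scheme, and is projective. The loop space of $V'$ is $\operatorname{Spec}\operatorname{Sym}Q$ for a coherent sheaf $Q$ of strictly negative $z$-weights. The loop space of $X$ is closed in their product.

It follows that $p_*\mathcal O$ has finitely many nonzero cohomology sheaves, each finitely generated over $\operatorname{Sym}Q$. Each weight summand is therefore coherent. It has finite Tor-amplitude because $p$ does, so it is perfect. ∎

In particular, $\mathrm{HH}^G$ commutes with base change on $\mathcal B_G$ and takes products to tensor products.

### 2.3. Fibres

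**Proposition 2.3.1.** *Let $X$ be smooth and semiprojective, $y\in\mathfrak X_T(K)$ a geometric point, and $X^y=(X_K)^{T_y}$. The fibre of $\mathrm L^T(X)$ at $P_y$ has classical truncation $X^y$ and homotopy sheaves*
$$\pi_i\mathcal O\simeq\Omega^i_{X^y}\otimes\ell^{\otimes i},\qquad \ell=H^1(\check E_K,\mathcal O)^\vee.$$
*These identifications are natural in $X$ and equivariant for $T=\operatorname{Aut}(P_y)$.*

*Proof.* The fixed scheme $X^y$ is smooth because $T_y$ is diagonalizable. We first show that $X^y\subset X$ induces an isomorphism on the fibres at $P_y$.

We have $V_{P_y}=\bigoplus_\mu V_\mu\otimes y(\mu)$. There are no nonzero maps between distinct line bundles of degree zero. So a line subbundle of degree zero lies in a single $T_y$-eigenspace. Similarly, a section of $V'_{P_y}$ lies in the $T_y$-fixed part. Thus the map on fibres is a closed immersion which is surjective on $K$-points.

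Its relative tangent complex is a shift of the cohomology of the pulled-back normal bundle of $X^y$. That bundle is a sum of line bundles $y(\mu)$ with $\mu\notin\ker y$, and these are acyclic. The map is therefore étale, hence an isomorphism.

Now $(X^y)_{P_y}\simeq\check E\times X^y$, so the fibre is the derived scheme of maps $\check E\to X^y$ of degree zero. By the rigidity lemma, evaluation at the origin is an isomorphism on truncations. The fibre is thus $\operatorname{Spec}\mathcal A$ for an animated $\mathcal O_{X^y}$-algebra with $\pi_0\mathcal A=\mathcal O_{X^y}$.

The relative cotangent complex restricts on $X^y$ to $\Omega^1\otimes\ell[1]$. Hence $\pi_1\mathcal A=\Omega^1\otimes\ell$. Locally we get a map $\mathrm{LSym}(\pi_1\mathcal A[1])\to\mathcal A$. It is an equivalence, being so on $\pi_0$ and on cotangent complexes. Therefore $\pi_i\mathcal A=\wedge^i\pi_1\mathcal A$. ∎

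The fibre of $\mathrm{HH}^T(X)$ at $P_y$ consequently has a natural finite filtration with graded pieces $R\Gamma(X^y,\Omega^i)\otimes\ell^{\otimes i}[i]$.

### 2.4. Rigidity

**Lemma 2.4.1.** *Let $Z$ be a smooth semiprojective $T$-scheme over an algebraically closed field.*

(i) *Every weight $\mu$ of $H^j(Z,\Omega^i)$ satisfies $\langle\mu,z\rangle\le0$, with equality only for $\mu=0$.*

(ii) *If $Z^T$ is finite, then $H^j(Z,\Omega^i)^T=0$ for $i\ne j$, and these spaces have total dimension $|Z^T|$.*

*Proof.* Call a cocharacter $\lambda$ admissible if it has strictly positive weights on $V'$. Then $\lim_{t\to0}\lambda(t)x$ exists for all $x\in Z$. By [BB], $Z$ is filtered by affine bundles $Z_a^+\to Z_a$ over the components of $Z^\lambda$. Let $N_a^\pm$ be the positive and negative parts of the normal bundle of $Z_a$, and put $c_a=\operatorname{rk}N_a^-$.

Filter $R\Gamma(Z,\Omega^i)$ by local cohomology along the $Z_a^+$. Filter each piece by pole order, and then by powers of the ideal of $Z_a$ in $Z_a^+$. These filtrations are finite in each $\lambda$-weight. The associated graded is the sum of the complexes
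$$R\Gamma\bigl(Z_a,\ \Omega^i_Z|_{Z_a}\otimes\det N_a^-\otimes\operatorname{Sym}N_a^-\otimes\operatorname{Sym}(N_a^+)^\vee\bigr)[-c_a].$$
All $\lambda$-weights here are nonpositive. The part of weight zero is $R\Gamma(Z_a,\Omega^{i-c_a}_{Z_a})[-c_a]$.

Thus $\langle\mu,\lambda\rangle\le0$ for every admissible $\lambda$. The admissible cocharacters are the lattice points of an open cone, so equality for one of them forces $\mu=0$. Taking $\lambda=z$ gives (i). Taking an admissible $\lambda$ with $Z^\lambda=Z^T$ gives (ii). ∎

Call a perfect complex *rigid* if its pullback to $\mathcal B_T=\mathfrak X_T\times BT$ has $T$-weight zero. We then regard that pullback as a complex on $\mathfrak X_T$. Rigidity can be checked on geometric fibres, since each weight summand is perfect. Proposition 2.3.1 and Lemma 2.4.1 give:

**Corollary 2.4.2.** *Let $X$ be smooth and semiprojective.*

(i) *The complex $\mathrm{HH}^G(X)_0$ is rigid. If $X$ is projective, so is $\mathrm{HH}^G(X)$.*

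(ii) *The complex $\mathrm{HH}^T(X)$ has no positive $z$-weights.*

(iii) *If $X^T$ is finite of degree $d$ over $k$, then $\mathrm{Ell}^T(X)=\mathrm{HH}^T(X)_0$ is a vector bundle of rank $d$ on $\mathfrak X_T$.*

## 3. The Grothendieck–Springer map

### 3.1. Borel bundles

Let $\mathcal B_B$ be the stack of $B$-bundles whose induced $T$-bundle has degree zero. There are maps $\mathcal B_T\to\mathcal B_B\xrightarrow{q}\mathfrak X_T$.

**Lemma 3.1.1.**

(i) *The only open substack of $\mathcal B_B$ containing the image of $\mathcal B_T$ is $\mathcal B_B$.*

(ii) *If $F\in\operatorname{Perf}(\mathcal B_B)$ is rigid, then $q_*F\simeq F|_{\mathfrak X_T}$, and the counit $q^*q_*F\to F$ is invertible. In particular, $q_*\mathcal O\simeq\mathcal O$.*

*Proof.* Write $\mathcal B_B=\mathcal B_B^{\rm fr}/B$, where $\mathcal B_B^{\rm fr}$ classifies bundles trivialized at the origin $e$. Filter the unipotent radical $U$ by a central series whose quotients are root groups.

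For a line bundle $L$ of degree zero, $L(-e)$ has cohomology only in degree one, of rank one. Hence $\mathcal B_B^{\rm fr}\to\mathfrak X_T$ is a tower of torsors under line bundles. There is one for each root $\alpha$ of $B$, and $T$ acts on it through $\alpha$.

Over a small affine open $\operatorname{Spec}A_0\subset\mathfrak X_T$, these torsors are equivariantly trivial. So $\mathcal B_B^{\rm fr}=\operatorname{Spec}A$, where $A=A_0[x_\alpha]$ and $x_\alpha$ has weight $-\alpha$. Choose a cocharacter $\lambda$ positive on the roots of $B$. It contracts $\operatorname{Spec}A$ onto the locus $\operatorname{Spec}A_0$ of $T$-bundles, which proves (i).

For (ii), let $M$ be the perfect $A$-module defined by $F$. By hypothesis $M\otimes_AA_0$ has weight zero. Filtering by powers of the augmentation ideal shows that $M$ has nonpositive $\lambda$-weights, and that its part of weight zero is $M\otimes_AA_0$.

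Now $R\Gamma(B,M)$ is computed by the $T$-invariants of the normalized cochain complex $M\otimes\overline{\mathcal O(U)}^{\otimes\bullet}$. The augmentation ideal $\overline{\mathcal O(U)}$ has strictly negative $\lambda$-weights, so only the initial term contributes. This gives $q_*F\simeq M\otimes_AA_0$. The cone of the counit is then perfect and vanishes on $\mathcal B_T$. It is zero by (i). ∎

### 3.2. The flag variety

By Lemma 3.1.1(i), extension of structure group carries $\mathcal B_B$ into the open substack $\mathcal B_G$. By 2.2.2, the resulting map $\psi:\mathcal B_B\to\mathcal B_G$ is $\mathrm L^G(G/B)\to\mathcal B_G$. In particular, it is proper.

**Proposition 3.2.1.** *The map $\psi$ is surjective, and $\mathcal S:=\psi_*\mathcal O$ is a rigid vector bundle of rank $|W|$.*

*Proof.* The complex $\mathcal S=\mathrm{HH}^G(G/B)$ is perfect and rigid. Let $\mathcal U$ be the open locus where it is a vector bundle of rank $|W|$.

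By Corollary 2.4.2, $\mathcal U$ contains the image of $\mathcal B_T$. By Lemma 3.1.1(i), it contains the image of $\psi$. Conversely, $\mathcal S$ vanishes outside that image, which is closed. So $\mathcal U=\operatorname{im}\psi$ is both open and closed. It meets every geometric fibre of $\mathcal B_G\to\operatorname{Spec}k$, and these fibres are irreducible. ∎

**Corollary 3.2.2.** *The only open substack of $\mathcal B_G$ containing the image of $\mathcal B_T$ is $\mathcal B_G$. In particular, $\operatorname{Perf}(\mathcal B_G)\to\operatorname{Perf}(\mathcal B_T)$ is conservative.*

# Part II: Descent

## 4. The stack $\mathfrak X_G$

### 4.1. A finite flat groupoid

**4.1.1.** Choose a faithful representation $V_0$ of $G$, with weights $\mu_1,\dots,\mu_n$, and put $D=\operatorname{Hilb}^n(E)$. The Fourier–Mukai transform of $(V_0)_P$ is a finite flat sheaf of length $n$ on $E$. Its determinant divisor defines a map $c:\mathcal B_G\to D$.

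This divisor is additive in exact sequences. Hence $c\psi=\nu q$, where
$$\nu:\mathfrak X_T\to D,\qquad y\mapsto\sum_j[y(\mu_j)].$$
The map $\nu$ is finite, because the $\mu_j$ generate $X^*(T)$.

**4.1.2.** Put $\mathcal E=q_*\psi^*\mathcal S=\mathrm{Ell}^T(G/B)$. It is a locally free algebra of rank $|W|$, and $q^*\mathcal E\simeq\psi^*\mathcal S$ by Lemma 3.1.1.

For a nonempty finite set $I$, let $\mathcal A_I=c_*(\mathcal S^{\otimes I})$. This algebra is functorial in $I$. For each $i\in I$, the projection formulas for $\psi$ and $q$ give
$$\mathcal A_I\simeq\nu_*q_*\psi^*\mathcal S^{\otimes(I\smallsetminus i)}\simeq\nu_*\mathcal E^{\otimes(I\smallsetminus i)},\tag{4.1}$$
naturally in the pointed set $(I,i)$. So $\mathcal A_I$ is discrete. Set $Y_I=\operatorname{Spec}_D\mathcal A_I$.

By (4.1), $Y_{\{i\}}=\mathfrak X_T$, and each map $Y_I\to Y_{\{i\}}$ is finite locally free. If $I=I'\cup I''$ and $I'\cap I''=\{i\}$, then (4.1) also gives
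$$Y_I\simeq Y_{I'}\times_{Y_{\{i\}}}Y_{I''}.$$
This says precisely that $[m]\mapsto Y_{[m]}$ is the nerve of a groupoid.

**Definition 4.1.3.** Let $\mathfrak X_G$ be the quotient stack of this groupoid, and $\pi:\mathfrak X_T\to\mathfrak X_G$ the quotient map.

By Artin's theorem on flat groupoids, $\mathfrak X_G$ is algebraic. Its diagonal is finite, $\pi$ is finite locally free of degree $|W|$, and $\pi^*\pi_*\mathcal O=\mathcal E$. Smoothness and properness over $k$ descend from $\mathfrak X_T$ along $\pi$.

By (4.1), the construction commutes with base change in $k$. For the same reason it is unchanged if $D$ is replaced by $D\times D'$, where $D'$ comes from any second representation. It is thus independent of $V_0$.

### 4.2. The map $\chi$

The finite flat cover $\widetilde{\mathcal B}=\operatorname{Spec}\mathcal S\to\mathcal B_G$ has Čech nerve $\operatorname{Spec}\mathcal S^{\otimes I}$. By adjunction this nerve maps to $Y_I$, naturally in $I$. Passing to quotients gives $\chi:\mathcal B_G\to\mathfrak X_G$, with $\chi\psi\simeq\pi q$.

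**Proposition 4.2.1.** *We have $\widetilde{\mathcal B}\simeq\mathcal B_G\times_{\mathfrak X_G}\mathfrak X_T$. For every $F\in\operatorname{Perf}(\mathcal B_G)$, the natural map $\pi^*\chi_*F\to q_*\psi^*F$ is invertible.*

*Proof.* The first claim says that the map of vector bundles $\chi^*\pi_*\mathcal O\to\mathcal S$ is invertible. This can be checked after pullback along the surjection $\psi$. There it becomes the counit $q^*\mathcal E\to\psi^*\mathcal S$, which is invertible.

By flat base change, $\pi^*\chi_*F$ is now the pushforward of $F|_{\widetilde{\mathcal B}}$ to $\mathfrak X_T$. The map $\mathcal B_B\to\widetilde{\mathcal B}$ pushes $\mathcal O$ forward to $\mathcal O$. The projection formula gives the second claim. ∎

### 4.3. Proof of Theorem 1.1.1

(i) Let $F$ be rigid. Proposition 4.2.1 and Lemma 3.1.1 give
$$\pi^*\chi_*F\simeq F|_{\mathfrak X_T}.\tag{4.2}$$
Hence $\chi_*F$ is perfect, and $\mathcal O\to\chi_*\mathcal O$ is invertible. Full faithfulness follows from the projection formula.

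The counit $\chi^*\chi_*F\to F$ pulls back along $\psi$ to the counit for $q$, so it is invertible. Conversely, every complex in the image of $\chi^*$ is rigid, because $\chi\psi\simeq\pi q$.

(ii) Apply (i) and (4.2) to the rigid complex $\mathrm{HH}^G(X)_0$.

(iii) By Corollaries 2.4.2 and 3.2.2, neither $\mathrm{HH}^G(X)$ nor $\mathrm{HH}^G(X')$ has positive $z$-weights. So
$$\mathrm{HH}^G(X\times X')_0\simeq\mathrm{HH}^G(X)_0\otimes\mathrm{HH}^G(X')_0.$$
The claim follows since $\chi^*$ is monoidal and fully faithful.

(iv) Corollary 3.2.2 for $H$ shows that extension of structure group gives $\varphi:\mathcal B_H\to\mathcal B_G$. Construct $\mathfrak X_H$ over $D_H\times D$, so that it maps to $D$.

The algebra $\varphi^*\mathcal S=\mathrm{HH}^H(G/B)$ is rigid. By (i) it descends to a locally free algebra $\mathcal S'$ on $\mathfrak X_H$. Pullback of functions gives maps $\operatorname{Spec}\mathcal S'^{\otimes I}\to Y_I$ over $D$, natural in $I$. On quotients we obtain $f$, with $f\chi_H\simeq\chi\varphi$. Since $\varphi^*\mathrm{HH}^G(X)_0\simeq\mathrm{HH}^H(X)_0$, the formula follows from (i) and (ii). ∎

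### 4.4. Loop rotation

The curve $\check E$ acts by translation on $\mathcal B_B$ and $\mathcal B_G$, and $c$ is invariant. Hence $\check E$ acts on each $Y_I$ over $D$. This action is trivial, because $Y_I$ is affine over $D$ and all functions on $\check E$ come from the base.

The construction of Subsect. 4.2 therefore yields
$$\bar\chi:\mathcal B_G/\check E\to\mathfrak X_G\times B\check E,$$
whose base change along $\operatorname{Spec}k\to B\check E$ is $\chi$. By flat descent, $\bar\chi^*$ is fully faithful on perfect complexes. Its image contains $\mathrm{HH}^G(X)_0$ with its rotation action. Since $\bar\chi^*$ is linear over $\operatorname{Perf}(B\check E)$, its ind-extension commutes with the Euler periodization of [BK, §7].

## 5. Simply connected groups

### 5.1. The universal case

From now on, unless stated otherwise, $\operatorname{Spec}k$ is connected and étale over $\mathcal M_{\rm ell}$. Then $\mathfrak X_T$ is regular and integral.

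**Lemma 5.1.1.** *Let $y\in\mathfrak X_T$ have codimension at most one. Either $T_y=T$, or $\ker y$ has rank one and $y$ lies over the generic point of $\operatorname{Spec}k$.*

*Proof.* The point $y$ lies in $\operatorname{Hom}(X^*(T_y),E)$. This subscheme is flat over $k$, and its codimension is the rank of $\ker y$. ∎

**5.1.2.** Let $X$ be smooth and semiprojective, with $X^T$ a finite disjoint union of copies of the base. By Proposition 2.3.1, the restriction
$$\mathrm{Ell}^T(X)\longrightarrow\mathcal O^{X^T}\tag{5.1}$$
is invertible wherever $T_y=T$. This includes the generic point. Since the source is a vector bundle, (5.1) is injective.

For $X=G/B$, this says that $W\times\mathfrak X_T\to Y_{[1]}$ is schematically dominant. The $B$-reduction of $P_y\times^TG$ defined by $wB$ has associated $T$-bundle $P_{w^{-1}y}$. So the two maps $Y_{[1]}\to\mathfrak M_G=\mathfrak X_T/W$ agree. We obtain a morphism $\mathfrak X_G\to\mathfrak M_G$ and maps of algebras on $\mathfrak X_T$,
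$$\mathcal E'\to\mathcal E\subset\mathcal O^W,\qquad \operatorname{Spec}\mathcal E'=\mathfrak X_T\times_{\mathfrak M_G}\mathfrak X_T,$$
where the fibre product is classical.

**Lemma 5.1.3.** *If every coroot is primitive in $X_*(T)$, then $\mathcal E'\to\mathcal E$ is invertible at every point $y$ of codimension at most one.*

*Proof.* The scheme $\mathfrak M_G$ is normal, so $\mathfrak X_T$ is flat over it in codimension one. Hence $\mathcal E'_y$ is free and embeds in $\mathcal O_y^W$. If the inertia group of $y$ in $W$ is trivial, then $\mathcal E'_y=\mathcal O_y^W$ and we are done.

The fixed scheme of $w$ is flat over $k$, of codimension $\operatorname{rk}(w-1)$. So in the remaining case the inertia group is $\{1,s_\alpha\}$ for a root $\alpha$, and $y$ has characteristic zero.

After strict henselization, $\mathcal E'_y$ is a product of $|W|/2$ copies of $\mathcal O\otimes_{\mathcal O^{s_\alpha}}\mathcal O$. Here $\mathcal O=\mathcal O^{s_\alpha}[t]$ for a uniformizer $t$ with $s_\alpha t=-t$. Thus $\mathcal E'_y$ has colength $|W|/2$ in $\mathcal O_y^W$.

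Since $\alpha^\vee$ is primitive, $s_\alpha y=y$ implies $y(\alpha)=0$. So $(G/B)^y$ contains the invariant projective line joining $wB$ to $s_\alpha wB$, for each $w$. By Proposition 2.3.1, the components at $w$ and $s_\alpha w$ of any section of $\mathcal E$ agree at $y$. Hence $\mathcal E_y$ has colength at least $|W|/2$, which forces $\mathcal E'_y=\mathcal E_y$. ∎

### 5.2. Proof of Theorem 1.1.2

We use the following result of Looijenga [Lo], in the form proved over regular stacks by Davis [Da, Thm. 1.0.7 and §4].

**Theorem 5.2.1 (Looijenga, Davis).** *Let $G$ be simple and simply connected. Over $\mathcal M_{\rm ell}$, there is a relatively ample $W$-linearized line bundle $\Theta$ on $\mathfrak X_T$ with the following property. Locally on the base, the algebra*
$$A=\bigoplus_{n\ge0}H^0(\mathfrak X_T,\Theta^n)^W$$
*is polynomial on homogeneous generators of degrees $g_0,\dots,g_r$.*

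Let $\mathcal P=[(\operatorname{Spec}A\smallsetminus0)/\mathbf G_m]$. Its coarse space is $\operatorname{Proj}A=\mathfrak M_G$. The map $\rho:\mathfrak X_T\to\mathcal P$ is a finite surjection of regular stacks, hence flat.

Any $r$ of the weights have greatest common divisor one. Indeed, outside type $E_8$ two of them equal $1$, and for $E_8$ this is visible in the table of Subsect. 1.1. So $\mathcal P\to\mathfrak M_G$ is an isomorphism outside codimension two.

By Lemma 5.1.3, the nerve $Y_\bullet$ and the Čech nerve of $\rho$ are therefore canonically isomorphic over an open $j:\mathfrak M^\circ\hookrightarrow\mathfrak M_G$ whose complement has codimension at least two. All terms of both nerves are finite locally free over the regular scheme $\mathfrak X_T$. Their algebras of functions on $\mathfrak M_G$ are thus recovered from $\mathfrak M^\circ$ by the underived $j_*$. The isomorphism extends uniquely, and $\mathfrak X_G\simeq\mathcal P$.

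This identification is canonical, so it descends to $\mathcal M_{\rm ell}$ and pulls back to any noetherian $k$. The indecomposables of $A\otimes k$ are locally free, so generators can be chosen Zariski-locally. The remaining claims follow from Theorem 1.1.1 and the cohomology of weighted projective stacks. Here we use that summands of nonzero $z$-weight have no cohomology. ∎

**Remark 5.2.2.** For $\mathrm{GL}_n$, the quotient $\mathfrak M_G=\operatorname{Sym}^nE$ is smooth. The same proof gives $\mathfrak X_G\simeq\operatorname{Sym}^nE$.

**Remark 5.2.3.** If some $g_i>1$, then $\mathfrak M_G$ is singular and $\mathfrak X_T\to\mathfrak M_G$ is not flat. The second formula of Theorem 1.1.1(ii) then fails for $X=G/B$ if $\mathfrak X_G$ is replaced by $\mathfrak M_G$. So the stack structure is necessary outside types $A$ and $C$, even over $\mathbf C$.

# Part III: Comparison with topology

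## 6. Tori

### 6.1. Recollections

Let $E^{\rm or}$ be the oriented spectral elliptic curve over $R$. For a compact abelian Lie group $\mathsf A$, the spectral scheme $\operatorname{Hom}(X^*(\mathsf A),E^{\rm or})$ is flat over $R$. Write $\mathfrak X_{\mathsf A}$ for its underlying scheme and $\mathcal O^{\rm or}$ for its structure sheaf.

In [GM, §§3, 6], the theory $R_{\mathsf G}$ is constructed so that it takes colimits to limits, depends only on fixed points of abelian subgroups, and satisfies
$$R_{\mathsf G}(\mathsf G/\mathsf A)=\Gamma(\mathfrak X_{\mathsf A},\mathcal O^{\rm or}).$$
For a finite $\mathsf A$-complex $M$, the spectrum $R_{\mathsf A}(M)$ is the global sections of a quasi-coherent sheaf $\mathcal K^{\mathsf A}(M)$. Induction of spaces corresponds to pushforward of sheaves. We need the following facts for tori.

**(a) Künneth formula.** The functor $\mathcal K^{\mathsf T}$ is symmetric monoidal [GM, Thm. 8.1]. For a character $\mu\ne0$, the reduced value on $S^\mu$ is the ideal of the divisor $\{y:y(\mu)=0\}$. Hence the reduced value on any complex representation sphere is even and invertible.

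**(b) Change of tori.** For $\varphi:\mathsf T\to\mathsf T'$, we have $\varphi^*\mathcal K^{\mathsf T'}(M)\simeq\mathcal K^{\mathsf T}(M)$. For a surjection this is immediate on orbits. For an injection it is (a) applied to $\mathsf T'/\mathsf T\times M$.

**(c) Localization.** Restriction $\mathcal K^{\mathsf T}(M)\to\mathcal K^{\mathsf T}(M^{\mathsf T_y})$ is invertible near $y$. Indeed, $y\in\mathfrak X_{\mathsf A}$ if and only if $\mathsf T_y\subset\mathsf A$.

### 6.2. Proof of Theorem 1.1.3(i)

Choose an admissible cocharacter with fixed locus $X^T$. Its moment map on $X(\mathbf C)$ is a proper invariant Morse function, bounded below. So $X(\mathbf C)$ is equivariantly built from one disc in a complex representation for each fixed point.

By (a), $\mathcal K^{\mathsf T}(X(\mathbf C))$ is even, with locally free $\pi_0$. By (c), this $\pi_0$ embeds in $\mathcal O^{X^T}$. We must show that its image is that of (5.1).

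Both images are vector bundles on a regular scheme. It therefore suffices to compare their stalks at a point $y$ of codimension at most one. If $T_y=T$, both stalks are $\mathcal O_y^{X^T}$. By Lemma 5.1.1, we may thus assume that $y$ has characteristic zero and that $\ker y$ has rank one.

Tensor the base with $\mathbf Q$. By Proposition 2.3.1 and (c), we may replace $X$ by $Z=(X_{\mathbf Q})^{T_y}$.

**6.2.1. Grassmannians.** Suppose first that $X$ is a product of Grassmannians and $T$ is the product of the diagonal tori. The tangent weights at each fixed point are pairwise linearly independent. So each component of $Z$ is a point or a line $\mathbf P(1\oplus\mu)$ with $\mu\neq0$ and $y(\mu)=0$. We claim that for such a line both stalks are
$$\{(f,g)\in\mathcal O_y^2:\ f\equiv g\bmod\mathfrak m_y\}.$$

In topology this follows from (a), since the divisor defined by $\mu$ is reduced in characteristic zero.

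In loop cohomology, the congruence is necessary because functions on $\mathbf P^1$ are constant. For the converse, consider the map
$$\mathrm L^T(\mathbf P^1)\to E,\qquad(P,s)\mapsto s^*\mathcal O(-1).$$
It sends the fibre at $y$ to the origin. By properness, a local equation of the origin pulls back to a section of $\mathrm{Ell}^T(\mathbf P^1)$ near $y$. Its restrictions to the two fixed points are $0$ and a uniformizer. Together with the unit, this proves the claim. So the two subsheaves coincide for products of Grassmannians.

**6.2.2. The general case.** The variety $Z$ is paved by $T$-stable affine spaces over $\mathbf Q$ [BB]. Resolving the structure sheaves of their closures shows that $H^*(Z(\mathbf C),\mathbf Q)$ is generated by Chern classes of equivariant vector bundles. After twisting, and including $\mathcal O(1)$ among them, we may take these bundles to be globally generated. We obtain an equivariant map
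$$f:Z\to\mathrm{Gr}$$
to a product of Grassmannians, which is surjective on rational cohomology. Here $T$ acts through a homomorphism $\varphi:T\to T'$ to the product of the diagonal tori.

By 6.2.1, the two theories have a common value $\mathcal D\subset\mathcal O^{\mathrm{Gr}^{T'}}$ on $(\mathrm{Gr},T')$. In either theory, the value on $(\mathrm{Gr},T)$ is $\varphi^*\mathcal D$. Restriction through $Z$ then gives a map
$$\varphi^*\mathcal D\longrightarrow\mathcal O^{Z^T}.\tag{6.1}$$

These two maps agree. Indeed, for $x\in Z^T$, the component of $\mathrm{Gr}^T$ containing $f(x)$ is a product of Grassmannians and contains a $T'$-fixed point $x'$. Restriction to $f(x)$ equals restriction to $x'$. In topology this is homotopy invariance. In loop cohomology it can be checked at the generic point of $\mathfrak X_T$, where both restrictions factor through $H^0(\mathrm{Gr}^T,\mathcal O)$ by Proposition 2.3.1.

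It remains to show that, in each theory, $f^*$ is surjective at $y$. Both stalks will then be the image of (6.1). By Nakayama's lemma we may pass to fibres. Note that $f$ factors through $\mathrm{Gr}^{T_y}$, so that
$$H^*(\mathrm{Gr}^{T_y}(\mathbf C),\mathbf Q)\to H^*(Z(\mathbf C),\mathbf Q)\tag{6.2}$$
is surjective.

*In topology*, apply (c), and then (b) for $\mathsf T\to\mathsf T/\mathsf T_y$ and $1\to\mathsf T/\mathsf T_y$. This identifies the fibre at $y$, for either space $M$, with $R^0(M^{\mathsf T_y})\otimes_k\kappa(y)$. Since $\kappa(y)$ has characteristic zero, surjectivity follows from (6.2).

*In loop cohomology*, Proposition 2.3.1 filters the map on fibres. Its graded pieces are scalar extensions of the maps
$$H^i(\mathrm{Gr}^{T_y},\Omega^i)^T\to H^i(Z,\Omega^i)^T.$$
The torus acts trivially on de Rham cohomology. By Lemma 2.4.1(ii), the invariant part of the Hodge-to-de Rham spectral sequence is concentrated on the diagonal. So these are the maps on $H^{2i}_{\rm dR}$, and they are surjective by (6.2). ∎

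## 7. Nonabelian groups

### 7.1. Reduction to toral subgroups

Call a subgroup of $\mathsf G$ *toral* if it lies in a maximal torus. Let $\mathcal U$ be the geometric realization of $(\mathsf G/\mathsf T)^{\bullet+1}$. Its fixed points under a closed subgroup are contractible if the subgroup is toral, and empty otherwise.

**Lemma 7.1.1.** *If $\pi_1(G)$ is torsion-free, then $R_{\mathsf G}(M)\to R_{\mathsf G}(M\times\mathcal U)$ is invertible for every $\mathsf G$-space $M$.*

*Proof.* It suffices to take $M=\mathsf G/\mathsf A$ with $\mathsf A$ abelian. So we must show that $R_{\mathsf A}(*)\simeq R_{\mathsf A}(\mathcal U)$. By induction, assume this for all proper closed subgroups of $\mathsf A$.

Suppose that $\pi_0\mathsf A$ is generated by two elements. Then $\mathsf A$ is topologically generated by two elements $a,b$. Since $\pi_1(G)$ is torsion-free, the centralizer of $a$ is connected [Bo]. A maximal torus of that centralizer containing $b$ also contains $a$. Hence $\mathsf A$ is toral and $\mathcal U$ is $\mathsf A$-contractible.

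Otherwise, $\mathsf A$ surjects onto $(\mathbf Z/p)^3$ for some prime $p$. Let $V$ be the sum of the nontrivial characters of this quotient. We claim that
$$R_{\mathsf A}(M')\simeq R_{\mathsf A}(M'\times S(\infty V))\tag{7.1}$$
for every $\mathsf A$-space $M'$. We may assume that $M'$ is a finite complex.

Embed $\mathsf A$ in a torus $\mathsf T'$ and extend the characters in $V$ to $\mathsf T'$. Let $\mathcal I$ be the ideal of the sum of the divisors they define. By (a), the reduced sheaf of $M'_+\wedge S^{nV}$ is
$$\mathcal K^{\mathsf A}(M')\otimes\mathcal I^{\otimes n}|_{\mathfrak X_{\mathsf A}}.$$
Over any field, the $p$-torsion points of an elliptic curve form a group of rank at most two. So every point of $\mathfrak X_{\mathsf A}$ kills one of the characters in $V$. A power of $\mathcal I$ therefore maps to zero in $\mathcal O_{\mathfrak X_{\mathsf A}}$.

The displayed tower is thus pro-zero on homotopy sheaves. Its limit vanishes on affine opens, hence globally. This proves (7.1).

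Apply (7.1) to $M'=*$ and to $M'=\mathcal U$. The isotropy groups of $S(\infty V)$ are proper subgroups of $\mathsf A$, so the induction hypothesis finishes the proof. ∎

### 7.2. Proof of Theorem 1.1.3(ii) and (iii)

**7.2.1. The sheaf on $\mathfrak M_G$.** A toral subgroup $\mathsf A$ determines a map $\mathfrak X_{\mathsf A}\to\mathfrak M_G$, because any two conjugations of $\mathsf A$ into $\mathsf T$ differ by an element of $W$. For an open $V\subset\mathfrak M_G$, put
$$R_V(\mathsf G/\mathsf A)=\Gamma(\mathfrak X_{\mathsf A}|_V,\mathcal O^{\rm or}).$$
Extend $R_V$ by limits to $\mathsf G$-spaces with toral isotropy, and define
$$\mathcal K^{\mathsf G}(M)(V)=R_V(M\times\mathcal U).$$
This is a sheaf in $V$. When $\pi_1(G)$ is torsion-free, its global sections are $R_{\mathsf G}(M)$, by Lemma 7.1.1.

**7.2.2. The two cosimplicial algebras.** For a nonempty finite set $I$, put $X_I=(G/B)^I\times X$, and let $\mathcal K_I$ be the sheaf $V\mapsto R_V(X_I(\mathbf C))$. Then
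$$\mathcal K^{\mathsf G}(X(\mathbf C))=\operatorname{Tot}\mathcal K_{[\bullet]}.$$
Let $\mathcal H_I$ be the pushforward of $\mathrm{Ell}^G(X_I)$ to $\mathfrak M_G$.

Choose $i\in I$. Then $\mathcal K_I$ and $\mathcal H_I$ are the pushforwards, along the finite map $\mathfrak X_T\to\mathfrak M_G$, of the two torus-equivariant theories of $(G/B)^{I\smallsetminus i}\times X$. For $\mathcal K_I$ this is induction. For $\mathcal H_I$ it follows from Theorem 1.1.1 and the equality $\mathrm{Ell}^G(G/B)=\pi_*\mathcal O$. By part (i), $\mathcal K_I$ is even and
$$\pi_0\mathcal K_I\simeq\mathcal H_I.\tag{7.2}$$

We check that (7.2) is independent of $i$ and natural in $I$. Put $F_I=X_I^T=W^I\times X^T$. The maps
$$\mathsf G/\mathsf T\times F_I\to X_I(\mathbf C),\qquad \mathcal B_T\times F_I\to\mathrm L^G(X_I)$$
are natural in $I$ and invariant under the normalizer of the torus. They send both sides of (7.2) to $W$-invariant functions on $\mathfrak X_T\times F_I$.

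Such a function is determined by its values on the fixed points whose $i$-th coordinate is $1$. On those points we recover the two embeddings compared in Subsect. 6.2. So both sides of (7.2) embed as the same subalgebra of the functions on $\mathfrak X_T\times F_I$, and (7.2) is this equality. It is therefore natural in $I$.

**7.2.3. The spectral sequence.** By Theorem 1.1.1(iii),
$$\mathrm{Ell}^G(X_I)\simeq(\pi_*\mathcal O)^{\otimes I}\otimes\mathrm{Ell}^G(X).$$
Flat descent along $\pi$ and Theorem 1.1.1(ii) now give, for every open $V\subset\mathfrak M_G$,
$$\operatorname{Tot}R\Gamma(V,\mathcal H_{[\bullet]})\simeq R\Gamma(\mathfrak X_G|_V,\mathrm{Ell}^G(X))\simeq R\Gamma(\mathrm L^G(X)|_V,\mathcal O).\tag{7.3}$$

Filter $\mathcal K^{\mathsf G}(X(\mathbf C))(V)$ by the spectra $\operatorname{Tot}\Gamma(V,\tau_{\ge2t}\mathcal K_{[\bullet]})$. This filtration is complete, as one checks on a finite affine cover. It is exhaustive because its cofibres are increasingly coconnective as $t\to-\infty$. By (7.2) and (7.3), its graded pieces are
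$$R\Gamma(\mathrm L^G(X)|_V,\omega^t)[2t].$$
Taking $V=\mathfrak M_G$ proves (ii) for $R$. The filtration is natural in $k$, so its limit over the étale site of $\mathcal M_{\rm ell}[1/N]$ gives the statement for $\mathrm{TMF}[1/N]$.

For the groups in (iii), §5 shows that pushforward along $\mathfrak X_G\to\mathfrak M_G$ is exact. Moreover, $\mathrm{Ell}^G(X)$ is a vector bundle, since its pullback along $\pi$ is one. For affine $V$, the complex (7.3) therefore lies in degree zero, and the spectral sequence collapses. Its edge map is the required isomorphism of algebras. ∎
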